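\documentclass[aps,prb,onecolumn,amsmath,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The optimal light cone of static spin chains with heavy-tailed random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a signal can cross a nearest-neighbor spin chain whose random fields have a power-law tail of exponent $\alpha$.
Baldwin showed that no dynamical exponent below $1/\alpha$ is possible.
We prove a strictly stronger Lieb-Robinson bound for every time-independent Hamiltonian: when $\alpha\le1$, crossing a distance $r$ takes time at least $r^{1/\alpha}\exp(c\sqrt{\log r}\,\log\log r)$.
This excludes the exponent $1/\alpha$ itself, and hence ballistic growth at $\alpha=1$ and diffusive growth at $\alpha=1/2$.
The bound is optimal up to the value of $c$.
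For three or more states per site and any coupling strength, we construct time-independent interactions that attain it, and that signal ballistically when $\alpha>1$.
We also show that driving removes the extra factor, so that Baldwin's exponent is tight in its original setting.
The bound comes from rare clusters of geometrically spaced fields, and the construction from many-body resonances that any denser cluster must contain.
\end{abstract}

\maketitle

\section{Introduction}

Disorder slows the dynamics of a quantum spin chain, but it is hard to prove by how much once the spins interact.
Most rigorous results on many-body localization (MBL) need a small coupling or very weak links, and some need an assumption on level statistics as well~\cite{Imbrie,DGHP,Borgnia}.
Lieb-Robinson (LR) bounds~\cite{LR,Review} answer a more modest question in far greater generality.
They limit the speed of signals for all states and all interactions of a given strength.

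Baldwin~\cite{Baldwin} showed that heavy-tailed fields change the shape of these bounds.
Suppose that a field exceeds $h$ with probability of order $h^{-\alpha}$, where $\alpha<1$.
Then no operator spreads a distance $r$ in time $r^z$ with $z<1/\alpha$, whatever the coupling strength.
The interactions may be driven, provided their time derivatives are bounded.
At $z=1/\alpha$, and at $\alpha=1$, that work controls only a subsequence of sites.
It asks whether the bound is tight, and whether ballistic growth can be excluded for $\alpha\ge1$.

Here we address both questions.
The answers involve the function
\begin{equation}
\Phi(r)\equiv\exp\big(\sqrt{\log r}\,\log\log r\big),
\end{equation}
which grows faster than every power of $\log r$ and slower than every power of $r$.
For static (time-independent) chains with $\alpha\le1$, we prove that signalling takes time at least $r^{1/\alpha}\Phi(r)^c$.
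We then construct static chains that signal in time $r^{1/\alpha}\Phi(r)^C$.
With driving, the factor $\Phi$ disappears.
Table~\ref{tab} summarizes the results.

\begin{table}[h]
\caption{Shortest time to signal across a distance $r$. The static upper bounds assume at least three states per site. The last row holds in probability and the others almost surely.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\alpha<1$ & $\alpha=1$ & $\alpha>1$\\ \hline
Earlier lower bound, all distances~\cite{LR,Baldwin} & $r^z$ for each $z<1/\alpha$ & $\propto r$ & $\propto r$\\
Static chains, lower and upper bounds & $r^{1/\alpha}\Phi^{\Theta(1)}$ & $r\,\Phi^{\Theta(1)}$ & $\Theta(r)$\\
Driven chains, upper bound & $O(r^{1/\alpha})$ & $O(r\log r)$ & $O(r)$
\end{tabular}
\end{ruledtabular}
\end{table}

The origin of $\Phi$ is simple to describe.
A single field $h$ delays a signal by a time of order $h$ and occurs with probability $h^{-\alpha}$.
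We show that $n$ adjacent fields with geometrically spaced magnitudes delay it by roughly their product $\Pi$, \emph{in whatever order they appear}.
Such a cluster occurs with probability roughly $n!\,\Pi^{-\alpha}$, so it is much more common than a single field of size $\Pi$.
Geometric spacing forces $\log\Pi\gtrsim n^2$.
The best clusters within distance $r$ therefore have $n$ of order $\sqrt{\log r}$, and $n!$ is then a power of $\Phi$.
A cluster with many more sites must contain fields whose signed sum is nearly zero.
Suitable interactions can use this resonance as a resting point for the signal, which is why no further gain is possible.

The closest earlier bounds use isolated strong fields.
Gebert, Moon and Nachtergaele~\cite{GMN} obtain a product of inverse fields in the prefactor of an LR bound, for impurities with a minimum spacing.
Their estimate still grows exponentially in time.
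Ref.~\cite{Baldwin} treats each isolated field as a weak link, following the analysis of random bonds in Ref.~\cite{BEGG}.
We take from these works the observation that a conserved spin blocks signals, and the method of iterating over obstacles.
Our new estimate is that a whole cluster acts as \emph{one} weak link, with a full inverse power of every field, up to a factor exponential in the cluster length.

Non-resonant regions also underlie the subdiffusion theorem of De Roeck, Giacomin, Huveneers and Pro\'sniak~\cite{DGHP} and the small LR velocities of McDonough, Lemm and Lucas~\cite{MLL}.
Both concern weak coupling.
Their estimates give a fractional power of the small parameter per site, a loss that would overwhelm the factor $n!$ here.
Borgnia et al.~\cite{Borgnia} recently proved MBL for chains with very weak links, and a weaker form of localization for XYZ chains with strong power-law fields.
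Those results treat specific models.
Our bound covers all static nearest-neighbor interactions, including strong ones and ones chosen with knowledge of the fields.

Several tools below are borrowed.
We block-diagonalize with Kato's adiabatic transport~\cite{Kato}, in the manner of quasi-adiabatic continuation~\cite{HW}.
The fast Hamiltonians use Feynman's moving cursor~\cite{Feynman}, state transfer between weakly coupled end sites~\cite{Wojcik,Yao}, and the counting argument for distinct subset sums~\cite{Erdos}.

Sec.~\ref{sec:prelim} defines the problem and states the results.
We prove the bound in Sec.~\ref{sec:bound} and its tightness in Sec.~\ref{sec:tight}.
Sec.~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Each site $j\in\mathbb Z$ carries a $d$-state spin.
We consider Hamiltonians
\begin{equation}
H=\sum_jH_{j,j+1}-\sum_jh_j\hat s_j
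\end{equation}
on any finite interval containing $[0,r]$, under the assumptions of Ref.~\cite{Baldwin}:
\begin{itemize}
\item $H_{j,j+1}$ acts on sites $j$ and $j+1$, and $\|H_{j,j+1}\|\le J$ for a fixed $J>0$.
We call $H$ \emph{static} if these terms do not depend on time.
We call it \emph{driven} if they are continuously differentiable with $\|\partial_tH_{j,j+1}\|\le\zeta J$, for a fixed $\zeta>0$.
\item $\hat s_j$ is a fixed Hermitian operator on site $j$ with $\|\hat s_j\|\le b$.
Its $d$ eigenvalues are separated by at least $\Delta>0$.
\item The $h_j$ are independent and identically distributed, with $\Pr[|h_j|>h]\sim C_0h^{-\alpha}$ as $h\to\infty$.
\end{itemize}
The interactions may depend on $r$ and on the realization of the fields.
We fix units so that all these quantities are pure numbers.
Constants may depend on the model parameters and the field distribution, but never on $r$ or on the choice of interactions.

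\subsection{Definitions and notation}

With $A(t)=e^{iHt}Ae^{-iHt}$, define
\begin{equation}
\mathcal C_H(r,t)\equiv\sup_{A,B}\big\|[A(t),B]\big\|,
\end{equation}
where $A$ acts on sites $\le0$, $B$ acts on sites $\ge r$, and both have norm at most $1$.
This controls the quantity $\|\mathcal P_{\ge r}A(t)\|$ of Ref.~\cite{Baldwin}, the norm of the part of $A(t)$ that acts nontrivially on sites $\ge r$.
Indeed, that part is the Haar average of $[A(t),U]U^\dagger$ over unitaries $U$ on those sites.

For a given realization of the fields, the \emph{signalling time} is
\begin{equation}
T(r)\equiv\inf\{t\ge0:\ \mathcal C_H(r,t)\ge1\text{ for some static }H\}.
\end{equation}
It is nondecreasing in $r$.
The conventional LR bound, which does not depend on on-site terms, shows that $T(r)$ grows at least linearly.

\subsection{Statement of results}

Set $\rho\equiv1+8b/\Delta$.
Since $\Delta\le2b$, we have $\rho\ge5$.

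\begin{theorem}[Improved bound]\label{thm:bound}
Let $0<\alpha\le1$ and $0\le\gamma<1$, and put $z=\gamma+(1-\gamma)/\alpha$.
Let $0<c<\sqrt{(1-\gamma)/(6\alpha\log\rho)}$.
With probability $1$ there is a finite $r_0$ such that, for all $r\ge r_0$ and all static $H$,
\begin{equation}\label{eq:main}
\mathcal C_H(r,t)\le2\exp\big[-r^\gamma\,\Phi(r)^c\big]\qquad\text{whenever }|t|\le r^z\,\Phi(r)^c .
\end{equation}
In particular, taking $\gamma=0$ gives $T(r)\ge r^{1/\alpha}\Phi(r)^c$.
\end{theorem}

For $\alpha<1$ the exponents satisfy $\gamma=(1-\alpha z)/(1-\alpha)$.
Ref.~\cite{Baldwin} obtains stretched-exponential decay with any exponent strictly below this value, for $1<z<1/\alpha$.
Eq.~\eqref{eq:main} reaches the endpoint in both $z$ and $\gamma$, and then improves both the time and the decay by $\Phi^c$.
The allowed range of $c$ does not depend on $J$.

\begin{theorem}[Tightness for static chains]\label{thm:tight}
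Let $d\ge3$.
There is a constant $C$ such that, with probability $1$, for all large $r$,
\begin{equation}
T(r)\le r^{1/\alpha}\Phi(r)^C\quad(\alpha\le1),\qquad\qquad T(r)\le Cr\quad(\alpha>1).
\end{equation}
\end{theorem}

Thus, for $d\ge3$ and $\alpha\le1$, the quantity $\log[T(r)/r^{1/\alpha}]$ is almost surely of exact order $\sqrt{\log r}\,\log\log r$.

\begin{theorem}[Tightness for driven chains]\label{thm:driven}
For every $d\ge2$ and every realization of the fields, some driven $H$ moves an excitation perfectly between sites $0$ and $r$ in time $O\big(\sum_{j=0}^r(1+|h_j|)\big)$.
\end{theorem}

\section{Proof of the bound}\label{sec:bound}

Fix $h_*$ with $\Pr[|h_j|\le h_*]\ge1/2$, and let $n$ be a large integer.
A \emph{barrier} is an interval $\Lambda$ of $5n$ sites, labelled $1-2n,\dots,3n$ for convenience, with two properties:
\begin{itemize}
\item On the \emph{core} $1\le j\le n$, we have $\rho^{k_j}<|h_j|\le2\rho^{k_j}$, where $(k_1,\dots,k_n)$ is some permutation of $(n+1,\dots,2n)$.
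\item On the two \emph{buffers} of $2n$ sites on either side, we have $|h_j|\le h_*$.
\end{itemize}
Define
\begin{equation}
S\equiv\sum_jk_j=\frac{n(3n+1)}2,\qquad\delta\equiv\rho^{-S},\qquad\Gamma\equiv\frac{\Delta\rho^{n+1}}{16}.
\end{equation}
In this section, $x\lesssim y$ means $x\le e^{O(n)}y$.
Thus $\prod_{j=1}^n|h_j|^{-1}\le\delta$, while $\Gamma\lesssim1$ and each single core field obeys $|h_j|\lesssim1$.
Our aim is to show that a barrier acts as one link of strength $\lesssim\delta$.

\subsection{Tighter local relationship}

Let $H_0=-\sum_{j=1}^nh_j\hat s_j$.
Absorb each buffer field into a bond of the same buffer, and call the resulting bond terms inside $\Lambda$ $V_j$.
They have norm at most $J'\equiv J+2bh_*$.
Write $V_L=V_0$ and $V_R=V_n$ for the two bonds that join the core to the buffers.
Write $G_L$ and $G_R$ for the two bonds that join $\Lambda$ to the rest of the chain.
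For $\lambda,\mu\in[0,1]$, define on $\Lambda$
\begin{equation}
H(\lambda,\mu)\equiv H_0+\sum_{j\ne0,n}V_j+\lambda V_L+\mu V_R,\qquad
\mathcal L_{\lambda,\mu}\equiv[H(\lambda,\mu),\,\cdot\,],\qquad
\mathcal R_{\lambda,\mu}(w)\equiv(w-\mathcal L_{\lambda,\mu})^{-1}.
\end{equation}

On each site, work in the eigenbasis of $\hat s_j$.
Take as an operator basis the identity, $d-1$ fixed traceless diagonal matrices of norm $1$, and the off-diagonal matrix units.
Tensor products of these are \emph{strings} $O^\nu$, each of norm $1$.
A core site is \emph{flipped} in $\nu$ if it carries an off-diagonal unit.

Every string satisfies $[H_0,O^\nu]=\omega_\nu O^\nu$, with $\omega_\nu=0$ if no site is flipped.
Otherwise, let $j$ be the flipped site with the largest field.
Then
\begin{equation}\label{eq:gap}
|\omega_\nu|\ge\Delta|h_j|-\frac{4b\rho^{k_j}}{\rho-1}\ge\frac\Delta2|h_j|\ge8\Gamma .
\end{equation}
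Consequently, on the annulus $\Gamma\le|w|\le4\Gamma$,
\begin{equation}\label{eq:den}
|w-\omega_\nu|\ge\Gamma\ \text{ for every }\nu,\qquad\quad|w-\omega_\nu|\ge\frac\Delta4|h_k|\ \text{ if $k$ is flipped in }\nu .
\end{equation}

Choose $C_1\ge J'$, depending only on $d$ and $J'$, such that the string coefficients of any $V_j$, and of any $[V_j,O^\nu]$, have absolute values summing to at most $C_1$.
Take $n$ large enough that $20nC_1\le\Gamma$.

Then $\|H(\lambda,\mu)-H_0\|\le\Gamma/4$.
By Eq.~\eqref{eq:gap}, the spectrum of $H(\lambda,\mu)$ consists of $d^n$ separate bands, one for each core configuration $\sigma$.
Eigenvalues of $\mathcal L_{\lambda,\mu}$ have modulus at most $\Gamma/2$ within a band and more than $7\Gamma$ between bands.
Since $\mathcal L_{\lambda,\mu}$ is self-adjoint in the Hilbert-Schmidt inner product, any operator $O$ on $\Lambda$ obeys
\begin{equation}\label{eq:crude}
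\|\mathcal R_{\lambda,\mu}(w)O\|\le\frac{2d^{5n/2}}\Gamma\|O\|\lesssim\|O\|\qquad(\Gamma\le|w|\le4\Gamma).
\end{equation}

\begin{lemma}\label{lem:tail}
For $w$ in the annulus, $X=\mathcal R_{\lambda,0}(w)V_L$ acts trivially on the right buffer and satisfies
\begin{equation}
\|[X,V_R]\|\lesssim\delta,\qquad\|[X,G_L]\|\lesssim\delta .
\end{equation}
The mirror-image statements hold for $Y=\mathcal R_{0,\mu}(w)V_R$.
\end{lemma}

\begin{proof}
Expand the resolvent in powers of the bond terms.
The series converges absolutely because $5nC_1/\Gamma\le1/4$.
It expresses $X$ as a sum over \emph{histories} $\nu_0,\nu_1,\dots,\nu_m$.
Here $\nu_0$ is a string of $V_L$, and step $i$ takes the commutator with one bond and selects a string $\nu_i$ of the result.
Each history carries the factor $\prod_{i=0}^m(w-\omega_{\nu_i})^{-1}$.
A bond gives zero on a string that is the identity on both of its sites.
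Since $V_R$ is absent, no history enters the right buffer.

Only histories that reach site $n$ contribute to $[X,V_R]$.
For $1\le k\le n-1$, let $i_k$ be the first step after which site $k+1$ is not the identity.
Then $i_1<\dots<i_{n-1}$, and step $i_k$ uses the bond $V_k$.

\emph{Site $k$ is flipped just before or just after step $i_k$.}
To see this, suppose it is not flipped before.
The string is then diagonal on $k$ and the identity on $k+1$, so it commutes with the part of $V_k$ that is diagonal on $k$.
The remaining part of $V_k$ flips $k$.

\emph{Each $k$ can be assigned its own index $i$ such that $k$ is flipped in $\nu_i$.}
Call $k$ \emph{late} if it is flipped in $\nu_{i_k}$.
If $k$ is not late, assign it $i_k-1$.
If $k$ is late, assign it $i_{k'}$, where $k'\ge k$ is the smallest index such that
\[
k'=n-1,\quad\text{or}\quad i_{k'+1}>i_{k'}+1,\quad\text{or}\quad k'+1\text{ is late}.
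\]
The steps after $i_k$ and up to $i_{k'}$ use only the bonds $V_{k+1},\dots,V_{k'}$.
These do not touch site $k$, so it is still flipped in $\nu_{i_{k'}}$.
Two late sites have different $k'$, and two non-late sites have different $i_k-1$.
A coincidence $i_{k'}=i_l-1$ with $l$ not late would force $l=k'+1$ and $i_{k'+1}=i_{k'}+1$, contradicting the choice of $k'$.
The assignment is therefore injective.

By Eq.~\eqref{eq:den}, the $n-1$ assigned denominators are at least $\Delta|h_k|/4$ respectively, and the other $m-n+2$ are at least $\Gamma$.
There are at most $2^m$ choices of $(i_1,\dots,i_{n-1})$.
The bonds at those steps are fixed, and each other step has at most $5n$ choices of bond.
The total weight of these histories is thus at most
\begin{equation}
\sum_{m\ge n-1}\frac{2^m\,C_1^{m+1}\,(5n)^{m-n+1}}{\Gamma^{m-n+2}}\prod_{k=1}^{n-1}\frac4{\Delta|h_k|}
\le\frac{2C_1}\Gamma\prod_{k=1}^{n-1}\frac{8C_1}{\Delta|h_k|}\lesssim\delta ,
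\end{equation}
where the last step uses $|h_n|\lesssim1$.

A history contributing to $[X,G_L]$ must cross the left buffer, so $m\ge2n-1$.
The total weight of these is at most $2(5nC_1/\Gamma)^{2n}=e^{O(n\log n)}\rho^{-2n^2}\lesssim\delta$.
\end{proof}

We also need the two dressed bonds to nearly commute with each other.
Take $X=\mathcal R_{\lambda,0}(w)V_L$ with $|w|=\Gamma$, and $Y=\mathcal R_{0,\mu}(w')V_R$ with $|w'|=2\Gamma$.
Then
\[
(w-\mathcal L_{\lambda,\mu})X=V_L-\mu[V_R,X],\qquad(w'-\mathcal L_{\lambda,\mu})Y=V_R-\lambda[V_L,Y].
\]
Because $\mathcal L_{\lambda,\mu}$ obeys the Leibniz rule,
\begin{equation}
(w+w'-\mathcal L_{\lambda,\mu})[X,Y]=[V_L,Y]+[X,V_R]-\mu\big[[V_R,X],Y\big]-\lambda\big[X,[V_L,Y]\big].
\end{equation}
The right side has norm $\lesssim\delta$ by Lemma~\ref{lem:tail} and Eq.~\eqref{eq:crude}.
The point $w+w'$ lies in the annulus, so Eq.~\eqref{eq:crude} gives
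\begin{equation}\label{eq:XY}
\|[X,Y]\|\lesssim\delta .
\end{equation}

\subsection{Decoupling the two sides of a barrier}

The isolated core Hamiltonian $H_0+\sum_{j=1}^{n-1}V_j$ has a simple spectrum.
Let $\pi_\sigma$ be its rank-one eigenprojectors.
These, tensored with the identity on the buffers, are the band projectors of $H(0,0)$.
Let $\Lambda^+$ denote $\Lambda$ together with one more site on each side.

\begin{lemma}\label{lem:dec}
There is a unitary $W$ on $\Lambda$ such that
\begin{equation}\label{eq:dec}
W^\dagger HW=H-V_L-V_R+D_L+D_R+Q .
\end{equation}
Here $D_L$ acts on the core and the left buffer, $D_R$ acts on the core and the right buffer, and both commute with every $\pi_\sigma$.
The remainder $Q$ acts on $\Lambda^+$ and satisfies $\|Q\|\lesssim\delta$.
\end{lemma}

\begin{proof}
Define
\begin{equation}
M_L(\lambda)=\oint_{|w|=\Gamma}\frac{dw}{2\pi i}\,\mathcal R_{\lambda,0}(w)V_L,\qquad
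K_L(\lambda)=\oint_{|w|=\Gamma}\frac{dw}{2\pi i\,w}\,\mathcal R_{\lambda,0}(w)V_L .
\end{equation}
In the eigenbasis of $H(\lambda,0)$, the operator $M_L$ is the band-diagonal part of $V_L$.
The operator $K_L$ vanishes within bands and has elements $(V_L)_{ac}/(E_c-E_a)$ between bands.
Hence $K_L$ is anti-Hermitian and $V_L+[H(\lambda,0),K_L]=M_L$.
First-order perturbation theory gives $\partial_\lambda P_\sigma=[K_L,P_\sigma]$ for the band projectors $P_\sigma(\lambda)$.

Let $\partial_\lambda W_L=K_LW_L$ with $W_L(0)=1$.
Then $W_L^\dagger P_\sigma(\lambda)W_L=\pi_\sigma$ and $\partial_\lambda[W_L^\dagger H(\lambda,0)W_L]=W_L^\dagger M_LW_L$.
Therefore
\begin{equation}
W_L(1)^\dagger H(1,0)W_L(1)=H(0,0)+D_L,\qquad D_L\equiv\int_0^1d\lambda\,W_L^\dagger M_LW_L ,
\end{equation}
and $D_L$ commutes with every $\pi_\sigma$.
All these operators act trivially on the right buffer.
Define $K_R$, $W_R$ and $D_R$ in the same way from $H(0,\mu)$, using the contour $|w|=2\Gamma$.

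For any operator $O$ we have $\|[W_L(\lambda),O]\|\le\int_0^1d\lambda'\,\|[K_L(\lambda'),O]\|$, and likewise for $W_R$.
Lemma~\ref{lem:tail} and Eq.~\eqref{eq:XY} then show that the commutators
\[
[W_L,V_R],\quad[W_L,G_L],\quad[W_R,G_R],\quad[W_L,W_R],\quad[M_L,W_R]
\]
all have norm $\lesssim\delta$, for all values of the parameters.
The last two give $\|[D_L,W_R]\|\lesssim\delta$.

Now set $\lambda=\mu=1$ and $W=W_LW_R$.
Up to errors of norm $\lesssim\delta$,
\begin{equation}
W^\dagger H(1,1)W\approx W_R^\dagger\big[H(0,0)+D_L+V_R\big]W_R\approx H(0,0)+D_L+D_R .
\end{equation}
Also $[W_L,G_R]=[W_R,G_L]=0$, so $W$ changes $G_L$ and $G_R$ only by $\lesssim\delta$.
It commutes with all remaining terms of $H$.
\end{proof}

\subsection{Lack of spreading past barriers}

Suppose $[1,r-1]$ contains $m$ barriers with disjoint sets $\Lambda_i^+$, numbered from left to right.
Let $W$ be the product of their unitaries and put $\tilde H=W^\dagger HW$.
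Each term of $H$ meets at most one barrier, so Eq.~\eqref{eq:dec} applies to each separately.
The remainders obey $\|Q_i\|\le\epsilon\equiv e^{O(n)}\delta$.
Since $W$ commutes with $A$ and $B$, we have $\|[A(t),B]\|=\|[\tilde A(t),B]\|$, where $\tilde A(t)$ evolves under $\tilde H$.

Let $\mathfrak A_i$ be the algebra of operators $\sum_\sigma O_\sigma\otimes\pi_\sigma$, where $\pi_\sigma$ belongs to core $i$ and $O_\sigma$ acts to the left of that core.
Every term of $\tilde H-Q_i$ either lies in $\mathfrak A_i$ or commutes with it, if the isolated core Hamiltonian is counted as one term.
In particular, the $D_L$ of barrier $i$ lies in $\mathfrak A_i$ and its $D_R$ commutes with $\mathfrak A_i$.
Evolution under $\tilde H-Q_i$ therefore keeps $A$ in $\mathfrak A_i$.

Let $\varphi_i(t)$ be the operator-norm distance from $\tilde A(t)$ to $\mathfrak A_i$, and set $\varphi_0=1$.
For $i\ge2$, the remainder $Q_i$ commutes with $\mathfrak A_{i-1}$.
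Duhamel's formula then gives, for $t\ge0$ and all $i\ge1$,
\begin{equation}
\varphi_i(t)\le\int_0^tdt'\,\big\|[Q_i,\tilde A(t')]\big\|\le2\epsilon\int_0^tdt'\,\varphi_{i-1}(t').
\end{equation}
Negative times are identical.
Finally, $B$ commutes with $\mathfrak A_m$.
Iterating, and using $m!\ge(m/e)^m$, we obtain
\begin{equation}\label{eq:series}
\mathcal C_H(r,t)\le2\,\frac{(2\epsilon|t|)^m}{m!}\le2e^{-m}\qquad\text{for }|t|\le\frac m{2e^2\epsilon}.
\end{equation}

\subsection{Counting barriers}

For large $k$ we have $\Pr[\rho^k<|h_j|\le2\rho^k]\sim C_0(1-2^{-\alpha})\rho^{-\alpha k}$.
The $n!$ orderings of the core are disjoint events, and the buffer condition has probability at least $2^{-4n}$.
A given interval of $5n$ sites is thus a barrier with probability at least
\begin{equation}
n!\,e^{-O(n)}\rho^{-\alpha S}.
\end{equation}

Choose $n$ to be the largest integer with $\rho^{\alpha S}\le r^{1-\gamma}$.
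Increasing $n$ by one changes $S$ by $O(n)$, so $\rho^{\alpha S}=r^{1-\gamma}e^{-O(n)}$.
Moreover,
\begin{equation}\label{eq:nfact}
n\sim\sqrt{\frac{2(1-\gamma)\log r}{3\alpha\log\rho}},\qquad\quad
\log\big(n!\,e^{-O(n)}\big)\sim\sqrt{\frac{1-\gamma}{6\alpha\log\rho}}\;\log\Phi(r).
\end{equation}

Place $\lfloor(r-1)/(5n+2)\rfloor$ disjoint slots of length $5n+2$ in $[1,r-1]$.
The number whose central $5n$ sites form a barrier is binomial, with mean $\bar m\ge r^\gamma n!\,e^{-O(n)}$.
By Chernoff's inequality, this number is below $\bar m/2$ with probability at most $e^{-\bar m/8}$.
Eq.~\eqref{eq:nfact} shows that these probabilities are summable over $r$.
By the Borel-Cantelli lemma, almost surely we may take, for all large $r$,
\begin{equation}
m\ge r^\gamma\,n!\,e^{-O(n)},\qquad\quad\frac m{2e^2\epsilon}\ge r^{\gamma+(1-\gamma)/\alpha}\,n!\,e^{-O(n)} .
\end{equation}
This event depends only on the fields.
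Eqs.~\eqref{eq:series} and~\eqref{eq:nfact} now prove Theorem~\ref{thm:bound}.

\section{Proof of tightness}\label{sec:tight}

We design interactions that confine the dynamics to a single path of product states.
We first bound the time to traverse such a path, and then choose a path on which the energy returns to zero often.
Throughout, $\kappa\equiv J/11$.

\subsection{Transfer along a path}

Consider real energies $E_0,\dots,E_N$.
Call $j$ \emph{resting} if $|E_j|\le4\kappa$, and suppose that the resting indices are $0=p_0<p_1<\dots<p_K=N$.
Define the cost of the $k$th gap, and the total cost, by
\begin{equation}
\tau_k\equiv\prod_{p_{k-1}<j<p_k}\frac{2|E_j|}\kappa\ge1,\qquad\quad\mathcal T\equiv\sum_{k=1}^K\tau_k .
\end{equation}

\begin{lemma}\label{lem:path}
Let $K\ge3$ be odd and let $0<\eta<1$.
There is a real symmetric tridiagonal matrix $\mathsf H$, with diagonal entries $E_j+\xi_j$ and hoppings $a_j$, such that $|\xi_j|\le5\kappa$, $|a_j|\le\kappa$, and
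\begin{equation}
\big|\bra Ne^{\pm i\mathsf Ht}\ket0\big|\ge1-4\eta\qquad\text{at }t=\frac{2\pi\mathcal T}{\kappa\eta^2}.
\end{equation}
\end{lemma}

\begin{proof}
At non-resting indices set $\xi_j=0$.
Give the value $\kappa$ to every hopping except one adjustable hopping $a$ per gap.
This is the leftmost hopping of the gap for $k<K$, and the rightmost for $k=K$.

The block of $\mathsf H$ on the interior of a gap has diagonal entries larger than $4\kappa$ in modulus, so its inverse $\mathsf G$ obeys $\|\mathsf G\|\le1/(2\kappa)$.
If the block has size $l$, its determinant has modulus at most $\prod2|E_j|$ by Hadamard's inequality.
Its corner element therefore satisfies $|\mathsf G_{1l}|=\kappa^{l-1}/|\det|\ge1/(\kappa\tau_k)$.

Eliminate all these blocks by a Schur complement at energy zero.
The effective hopping across gap $k$ is $\beta_k=-a\kappa\,\mathsf G_{1l}$, or simply $a$ if the interior is empty.
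Any value $0<\beta_k\le\kappa/\tau_k$ can thus be produced with $|a|\le\tau_k\beta_k\le\kappa$.
Each resting index also receives a self-energy of at most $\kappa/2$ from each side.
We cancel these and $E_{p_k}$ with $\xi_{p_k}$.
The Schur complement $\mathsf B$ then has zero diagonal and hoppings $\beta_k$.

Choose positive numbers $y_k$ and the hoppings as follows:
\begin{equation}
y_0^2=y_K^2=\frac{4\mathcal T}{\eta^2},\qquad y_k^2=\tau_k+\tau_{k+1}\quad(0<k<K),\qquad\beta_k=\frac\kappa{y_{k-1}y_k}\le\frac\kappa{\tau_k}.
\end{equation}
The vector $\psi_k=i^ky_k$ satisfies $(\mathsf B\psi)_k=0$ for $0<k<K$.
Extend it to a vector $\hat\psi$ on all indices by requiring $\mathsf H\hat\psi$ to vanish inside the gaps.
With $\varsigma=i^{K-1}=\pm1$ and $\Omega=\kappa/y_0^2$, we have
\begin{equation}\label{eq:psi}
\hat\psi/y_0=\ket0+i\varsigma\ket N+\chi,\qquad\quad\mathsf H\hat\psi/y_0=\Omega\big(i\ket0+\varsigma\ket N\big),
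\end{equation}
where $\chi$ vanishes at $0$ and $N$.

The interior resting indices contribute at most $2\mathcal T$ to $\|y_0\chi\|^2$.
Inside gap $k$, the norm of $\hat\psi$ is at most $(y_{k-1}+y_k)/2$.
In the first gap we may replace $y_0$ here by $\sqrt{\tau_1}$, because $|a|y_0\le\kappa\tau_1/y_1\le\kappa\sqrt{\tau_1}$.
In the last gap we may likewise replace $y_K$ by $\sqrt{\tau_K}$.
The gaps thus contribute at most $2\mathcal T$ more, and $\|\chi\|\le\eta$.

Let $x$ and $x'$ be the real and imaginary parts of $\hat\psi/y_0$.
By Eq.~\eqref{eq:psi}, the vector $\phi(t)=\cos(\Omega t)\,x-i\sin(\Omega t)\,x'$ satisfies $\|i\partial_t\phi-\mathsf H\phi\|\le\Omega\eta$.
At $t=\pi/(2\Omega)$ this gives
\[
\big\|e^{-i\mathsf Ht}\ket0+i\varsigma\ket N\big\|\le(2+\pi/2)\eta\le4\eta .
\]
The other sign of $t$ follows by complex conjugation.
\end{proof}

\subsection{Embedding the path in the chain}\label{sec:embed}

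On each site choose eigenstates $\mathrm{in}_j$, $\mathrm{tok}_j$ and $\mathrm{out}_j$ of $\hat s_j$.
The \emph{token} state $\mathrm{tok}_j$ must differ from the other two, but $\mathrm{out}_j=\mathrm{in}_j$ is allowed.
Between a sender site and a receiver site, use the interactions
\begin{equation}\label{eq:clock}
\sum_ja_j\Big(\ket{\mathrm{out}_j,\mathrm{tok}_{j+1}}\bra{\mathrm{tok}_j,\mathrm{in}_{j+1}}+\text{h.c.}\Big)+\sum_j\xi_j\ket{\mathrm{tok}_j}\bra{\mathrm{tok}_j},
\end{equation}
and set all other interactions to zero.
Each bond carries one hopping and at most two on-site terms, so its norm is at most $11\kappa=J$.

Let $\ket j$ be the product state with the token on site $j$, ``out'' on sites to its left, and ``in'' on sites to its right.
As $j$ runs from sender to receiver, these states span an invariant subspace.
Let $\theta_j$ and $\varepsilon_j$ be the field energies of $\mathrm{tok}_j$ and $\mathrm{out}_j$, measured from that of $\mathrm{in}_j$.
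Up to an additive constant, $H$ acts on the subspace as the matrix $\mathsf H$ with
\begin{equation}\label{eq:Ej}
E_j=\theta_j+\sum_{i<j}\varepsilon_i .
\end{equation}

Let $A$ be the unitary that exchanges ``in'' and ``tok'' at the sender, and let $B=1-2\ket{\mathrm{tok}}\bra{\mathrm{tok}}$ at the receiver.
Applying $A$ to the first state of the path gives a state $\ket\emptyset$ with no token.
It is an eigenstate of $H$, and $B\ket\emptyset=\ket\emptyset$.
Hence $[A(t),B]\ket\emptyset=(1-B)A(t)\ket\emptyset$, which has norm at least $2(1-4\eta)$ at the time given by Lemma~\ref{lem:path}.
Taking $\eta=1/8$, we conclude that
\begin{equation}\label{eq:Tcost}
T(r)\le128\pi\,\mathcal T/\kappa ,
\end{equation}
provided the sender is at a resting site $\le0$, the receiver is at a resting site $\ge r$, and the number of gaps is odd and at least $3$.

\subsection{Finding resonances}

Fix two eigenstates on each site, and let $g_j$ be the difference of their field energies.
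We may arrange $\varepsilon_j=0$ and $\theta_j=\pm g_j$, with either sign.
When $d\ge3$ we may instead arrange $\varepsilon_j=\pm g_j$, using a third eigenstate as the token.
In every case,
\begin{equation}
|g_j|,\ |\theta_j|\le\kappa e^{u_j},\qquad\quad u_j\equiv\log\max\{1,\,2b|h_j|/\kappa\}.
\end{equation}
The $u_j$ are independent and identically distributed, with $\Pr[u_j>x]\le C_2e^{-\alpha x}$ for all $x\ge0$.

\begin{lemma}\label{lem:res}
Let $v\ge1$ be an integer, and let $I$ be a set of $8v$ sites with $u_j\le v$.
There are a \emph{pivot} $q\in I$ and coefficients $m_i\in\{0,\pm1\}$ such that
\begin{equation}\label{eq:res}
\Big|g_q+\sum_{i\in I,\,i<q}m_ig_i\Big|\le\kappa,\qquad\quad\Big|g_q+\sum_{i\in I,\,i>q}m_ig_i\Big|\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $4v$ sites $q$ admit no solution of the first inequality.
Any two subset sums of their $g$'s then differ by more than $\kappa$.
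Otherwise the rightmost site of the symmetric difference would admit a solution.
These $16^v$ sums lie in an interval of length at most $4v\kappa e^v$, which is impossible because $16^v-1>4ve^v$.
So fewer than $4v$ sites fail the first inequality.
By symmetry, fewer than $4v$ fail the second.
\end{proof}

Using a resonance has a price.
While the token crosses $I$, the energy can be of order $ve^v$ even on sites whose own fields are much smaller.
We therefore choose $I$ so that its surroundings on both sides already contain fields of comparable total weight.

Fix a large power of $16$, denoted $\bar v$, and call a site \emph{light} if $u_j\le\bar v/2$.
Divide the sites $j\ge1$ into consecutive intervals, called cells $1,2,\dots$, each ending at its $(4096\bar v)$th light site.
Cell $0$ is the shortest interval that ends at site $0$ and contains $4096\bar v$ light sites.

\begin{lemma}\label{lem:cell}
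Each cell contains a set $I$ of $8v$ sites, for some integer $1\le v\le\bar v$, with two properties:
\begin{itemize}
\item[(i)] $u_j\le v$ on $I$, and $u_j>v$ on all other sites between $\min I$ and $\max I$.
\item[(ii)] Either $v=1$, or the parts of the cell to the left and to the right of $I$ each have $\sum u_j\ge8v^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $4096v$ successive light sites a $v$-block if their $u_j$ sum to at most $2048v^2$.
The light sites of the cell form a $\bar v$-block.
Take the smallest $v\in\{1,16,16^2,\dots,\bar v\}$ for which the cell contains a $v$-block.
At least half of the sites of this block have $u_j\le v$.
Set aside its first and last $256v$ sites.
More than $8v$ sites with $u_j\le v$ remain between these two groups.
Let $I$ be the first $8v$ sites of the chain after the first group that have $u_j\le v$.
This gives (i).
If $v>1$, neither group is a $(v/16)$-block, so each has $\sum u_j>2048(v/16)^2=8v^2$.
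This gives (ii).
\end{proof}

In each cell, take $I$ from Lemma~\ref{lem:cell} and $q$, $m_i$ from Lemma~\ref{lem:res}.
With a sign $\varsigma=\pm1$ to be chosen for that cell, set
\begin{equation}
\theta_q=\varsigma g_q,\qquad\varepsilon_i=\varsigma m_ig_i\quad(i\in I,\ i<q),\qquad\varepsilon_i=-\varsigma m_ig_i\quad(i\in I,\ i>q).
\end{equation}
Set $\varepsilon_i=0$ everywhere else, including at $q$.
By Eq.~\eqref{eq:res}, the sum of $\varepsilon_i$ over a cell has modulus at most $2\kappa$.
Proceeding from cell $0$ to the right, choose each $\varsigma$ so that the running total stays in $[-2\kappa,2\kappa]$ between cells.
Eq.~\eqref{eq:Ej} then gives $|E_q|\le3\kappa$, so every pivot is resting.

Between $\min I$ and $\max I$ we have $|E_j|\le\kappa(2+8ve^v+e^{u_j})$.
Elsewhere in the cell, $|E_j|\le\kappa(2+e^{u_j})$.
Property (i) therefore yields
\begin{equation}
\frac{2|E_j|}\kappa\le22\bar v\,e^{u_j}\quad(j\notin I),\qquad\quad\frac{2|E_j|}\kappa\le22\bar v\,e^{v}\quad(j\in I).
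\end{equation}

Let $q<q'$ be the pivots of two consecutive cells, with scales $v$ and $v'$.
Any gap between them has cost
\begin{equation}\label{eq:gapcost}
\tau_k\le e^{8v^2+8v'^2}\prod_{q<j<q'}22\bar v\,e^{u_j}\le e^{16}\prod_{j\in\text{both cells}}22\bar v\,e^{u_j}.
\end{equation}
The second inequality uses property (ii), on the left of $q$ and on the right of $q'$.
The number of such gaps is at most $q'-q\le2^{q'-q}$.

Take the sender to be the pivot of cell $0$.
Take the receiver to be the pivot of cell $r$ or the next resting site, whichever makes the number of gaps odd.
It lies at a site $\ge r$, and no later than the pivot of cell $r+1$.
Summing Eq.~\eqref{eq:gapcost}, we find
\begin{equation}\label{eq:cost}
\mathcal T\le e^{16}\sum_{l=0}^{r}\mathcal Y_l\,\mathcal Y_{l+1},\qquad\quad\mathcal Y_l\equiv\prod_{j\in\text{cell }l}Z_j,\qquad Z_j\equiv44\bar v\,e^{u_j}.
\end{equation}
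The $\mathcal Y_l$ are independent and identically distributed.

\subsection{Finishing the proof}

A cell consists of $4096\bar v$ independent groups, each made of one light site and a run of non-light sites.
Summing over the length of each run gives
\begin{equation}\label{eq:moment}
\mathbb E\,\mathcal Y^s=\left(\frac{\mathbb E[Z^s;\,u\le\bar v/2]}{1-\mathbb E[Z^s;\,u>\bar v/2]}\right)^{4096\bar v}
\end{equation}
whenever the denominator is positive.
For $0<s<\alpha$ and $x\ge0$, the tail bound on $u$ implies
\begin{equation}\label{eq:tail}
\mathbb E[e^{su};\,u>x]\le\frac{C_2\alpha}{\alpha-s}\,e^{-(\alpha-s)x}.
\end{equation}

If $\alpha>1$, take $s=1$ and a sufficiently large constant $\bar v$.
Then $\mathbb E\,\mathcal Y<\infty$.
The strong law of large numbers, applied separately to even and odd $l$, gives $\mathcal T=O(r)$ almost surely.

If $\alpha\le1$, choose $\bar v$ and $s$ with
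\begin{equation}
\sqrt{\log r}\le\bar v<16\sqrt{\log r},\qquad\quad s=\alpha-\frac{6\log\bar v}{\bar v}.
\end{equation}
By Eq.~\eqref{eq:tail}, $\mathbb E[Z^s;u>\bar v/2]=O(1/\bar v)$ and $\mathbb E\,Z^s=O(\bar v^2)$.
Eq.~\eqref{eq:moment} then gives $\mathbb E\,\mathcal Y^s\le e^{O(\bar v\log\bar v)}$.
Since $s\le1$, the $s$th power of the sum in Eq.~\eqref{eq:cost} is at most the sum of the $s$th powers.
By Markov's inequality, except with probability $e^{-\bar v\log\bar v}$,
\begin{equation}
\mathcal T\le\big(r\,e^{O(\bar v\log\bar v)}\big)^{1/s}
=r^{1/\alpha}\exp\Big[O\Big(\frac{\log r\,\log\bar v}{\bar v}+\bar v\log\bar v\Big)\Big]
=r^{1/\alpha}\,\Phi(r)^{O(1)} .
\end{equation}
The exceptional probabilities are summable along $r=2^k$.
The Borel-Cantelli lemma, Eq.~\eqref{eq:Tcost} and the monotonicity of $T(r)$ complete the proof of Theorem~\ref{thm:tight}.

For $d=2$ the same construction gives a partial result.
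Take $\mathrm{out}_j=\mathrm{in}_j$ everywhere, so that $E_j=\theta_j$ and every site with $e^{u_j}\le4$ is resting.
The total cost of the gaps in a run of other sites is at most $\prod4e^{u_j}$ over that run.
Fix $0<s<\alpha$ with $s\le1$.
For large enough $J$ we have $\mathbb E[(4e^u)^s;e^u>4]<1$, so this product has a finite $s$th moment.
The strong law then gives $T(r)=O(r^{1/s})$ almost surely.
Hence, for qubits too, no exponent larger than $\max\{1,1/\alpha\}$ can hold for all $J$.

\subsection{Driven chains}

Label two eigenstates of each $\hat s_j$ by $0$ and $1$, and let $g_j$ be the field energy of $1$ relative to $0$.
Put
\[
\omega_j=g_{j+1}-g_j,\qquad F_j=\min\Big\{J,\ \frac{\zeta J}{J+|\omega_j|}\Big\}.
\]
Switch on the bonds one at a time, each during an interval $[t_j,t_j+\pi/F_j]$, with
\begin{equation}
H_{j,j+1}(t)=F_j\sin^2\!\big[F_j(t-t_j)\big]\Big(e^{-i\omega_jt}\ket{0,1}\bra{1,0}+\text{h.c.}\Big).
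\end{equation}
This term is continuously differentiable.
Its norm is at most $J$, and its derivative has norm at most $F_j(F_j+|\omega_j|)\le\zeta J$.

In the interaction picture of the fields, the oscillating phase cancels exactly.
The pulse area is $\pi/2$, so the pulse exchanges $\ket{1,0}$ and $\ket{0,1}$ up to phases.
Applying the pulses in sequence, in either direction, carries an excitation across $[0,r]$ and leaves the all-$0$ state unchanged up to a phase.
The total time is $\sum_j\pi/F_j=O\big(\sum_{j=0}^r(1+|h_j|)\big)$, which proves Theorem~\ref{thm:driven}.

The classical limit theorems for this sum give the last row of Table~\ref{tab}.
For $\alpha\le1$ the sum is also $O\big(r^{1/\alpha}(\log r)^{2/\alpha}\big)$ almost surely~\cite{Feller}.
The exponent of Ref.~\cite{Baldwin} is therefore tight for driven chains, and Theorem~\ref{thm:bound} cannot be extended to them.

\section{Conclusion}\label{sec:concl}

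For static chains with $\alpha\le1$, heavy-tailed fields delay signals for longer than the largest single field would suggest.
The signalling time is at least $r^{1/\alpha}\Phi(r)^c$ for every choice of interactions.
For $d\ge3$ this is optimal up to the constant $c$, and ballistic signalling is possible exactly when $\alpha>1$.
With driving, the dynamical exponent is still $\max\{1,1/\alpha\}$, but the factor $\Phi^c$ is lost.

Our constants $c$ and $C$ do not match, and we do not know whether $\log[T(r)/r^{1/\alpha}]/\log\Phi(r)$ converges.
For qubits, Theorem~\ref{thm:bound} holds in full, but we have not proved a matching static upper bound.
The construction needs a third state to tell the token apart from the excitations it leaves behind.
It is also open how much smoothness a drive needs before the factor $\Phi^c$ reappears.

Finally, the fast Hamiltonians are tuned to the realization of the fields.
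They show the limits of any bound that uses only the strength of the interactions, and they do not conflict with localization results for interactions fixed in advance.
A particular model, such as the Heisenberg chain, may be much slower.
Proving a larger exponent for such a model would require using the structure of its interactions or their independence from the fields.

\end{document}
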